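\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Reg}{\mathscr{R}_n}
\newcommand{\Lip}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Hp}[1]{$\mathbf{(#1)}$}

\title{Minimax regret in smooth reinforcement learning\\ via local multi-resolution projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
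\maketitle

\begin{abstract}
We study episodic reinforcement learning on a $d$-dimensional state-action space, assuming only that the optimal action-value function has smoothness $s$. The regret after $n$ episodes is known to be at least of order $n^{(s+d)/(2s+d)}$. For $s>1$, the established upper bounds have larger exponents, even when the transitions are smooth as well. We close this gap for every $s$ and $d$, up to a factor that is polynomial in the horizon and in $\log n$. The algorithm performs least-squares projections on the cells of a dyadic lattice. It corrects each projection by an average of recent residuals, so that errors grow by a factor of at most $1+1/H$ at each of the $H$ steps. As a consequence, kernel-based reinforcement learning with a Mat\'ern kernel attains the regret exponent of kernel bandits, which answers the Mat\'ern case of an open problem posed at COLT 2024. We also obtain $\sqrt n$ regret when the optimal action-value function is linear in a fixed number of features, and the optimal exponent under a margin assumption.
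\end{abstract}

\noindent\textsc{AMS subject classifications:} Primary 62L05, 62G08; Secondary 90C40, 68T05.

\smallskip
\noindent\textsc{Key-Words:} Reinforcement learning; Minimax regret; Local projections; Mat\'ern kernel; Margin assumption.

\section{Introduction}

\subsection{Setting}

Reinforcement learning leads to regression problems in which the learner chooses the design and computes the responses from its own earlier estimates. We consider the following standard version.

\medskip
\noindent\textit{The episodic control problem.} Let $\X$ be a set of states, $\A$ a set of actions and $\Z=\X\times\A$. The learner plays $n$ episodes of $H$ steps. At step $h$ of episode $k$ it sees a state $x_{k,h}$ and picks an action $a_{k,h}$. It then receives a reward $R_{k,h}\in[0,1]$ and moves to $x_{k,h+1}$. Given the past, the law of $(R_{k,h},x_{k,h+1})$ depends only on $h$ and $z_{k,h}=(x_{k,h},a_{k,h})$, and it is unknown. The initial state $x_{k,1}$ may depend arbitrarily on the earlier episodes.

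\medskip
The optimal value functions, which we assume measurable, are defined by $V^*_{H+1}=0$ and
\[
Q_h^*(z)=\E[R_{k,h}+V_{h+1}^*(x_{k,h+1})\mid z_{k,h}=z],\qquad V_h^*(x)=\sup_{a\in\A}Q^*_h(x,a).
\]
They take values in $[0,H]$. Write $\Delta_{k,h}=V_h^*(x_{k,h})-Q_h^*(z_{k,h})$ for the gap of the chosen action. The \textbf{regret} is
\begin{equation}\label{eq:regret}
\Reg=\E\sum_{k=1}^n\Big(V_1^*(x_{k,1})-\sum_{h=1}^HR_{k,h}\Big)=\E\sum_{k=1}^n\sum_{h=1}^H\Delta_{k,h},
\end{equation}
where the second equality follows by telescoping. We call an algorithm \textbf{nearly minimax optimal} over a class if its worst-case regret exceeds the best possible one by a factor at most polynomial in $H$ and $\log n$.

\subsection{Motivations}

When $H=1$ the problem is a bandit problem, and smoothness $s$ in dimension $d$ leads to regret $n^{(s+d)/(2s+d)}$ up to logarithms. For $H>1$, this exponent is attained for $s\le1$ by Q-learning with local averages. Averages cannot exploit higher smoothness. Regression methods can, but their weights are signed, and they amplify the errors passed from one step to the previous one. Whether the bandit exponent survives for $s>1$ was left open in \cite{MaranLocal}. The corresponding question for kernel classes was posed in \cite{Vakili}.

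Our starting point is the regression estimator of Monnier \cite{Monnier}. He cuts the domain along a dyadic lattice and, on each cell, fits by least squares a fixed number of functions that reproduce polynomials. The bias is controlled in supremum norm. The stochastic error is controlled through the Gram matrix of that one cell, and the design density is never estimated. We use the fact that each fit takes place in a dimension that does not grow with $n$. In such a space the amplification of errors can be removed almost entirely, at an affordable cost.

\subsection{The hypotheses}

\textit{Assumption on $\Z$.} We consider two configurations.
\begin{description}
\item[\Hp{S1}] $\X=[0,1]^{d_X}$ and $\A=[0,1]^{d_A}$, with $d_X\ge0$, $d_A\ge1$ and $d=d_X+d_A$.
\item[\Hp{S2}] $\X=[0,1]^d$ and $\A$ is a fixed finite set with at least two elements.
\end{description}

\noindent\textit{Assumption on $Q^*$.} Let $s>0$ and $M\ge1$ be known. The generalized Lipschitz ball $\Lip^s(M)$ is defined in the Appendix. Up to a constant factor in $M$, it contains the usual H\"older ball.
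\begin{description}
\item[\Hp{H_s}] For every $h$, $Q_h^*\in\Lip^s(M)$ under \Hp{S1}, and $Q_h^*(\cdot,a)\in\Lip^s(M)$ for all $a$ under \Hp{S2}.
\end{description}
No further assumption is made on the rewards or the transitions.

\medskip
\noindent\textit{Local linearity.} The proofs use \Hp{H_s} only through the following property, which makes sense for arbitrary $\X$ and $\A$.
\begin{description}
\item[\Hp{L}] We know a measurable partition of $\Z$ into $N$ cells, a measurable map $\phi:\Z\to\R^D$ with $0<\|\phi\|\le1$, a finite set $\A_0\subset\A$ and numbers $b,B\geq 0$ with the following properties. For every step $h$ and cell $\Cc$ there is $\theta\in\R^D$ with
\[
\|\theta\|\le B,\qquad \sup_{z\in\Cc}|Q_h^*(z)-\ip{\theta}{\phi(z)}|\le b.
\]
Moreover, $V_h^*(x)\le\max_{a\in\A_0}Q_h^*(x,a)+b$ for all $h$ and $x$.
\end{description}
The property remains true if $b$ is increased, so the algorithm is always run with $b>0$.

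\section{Our results}

We construct an algorithm whose regret under \Hp{H_s} is at most $n^{(s+d)/(2s+d)}$ times a polynomial in $H$ and $\log n$. The result has the following features.
\begin{enumerate}
\item It determines the minimax exponent for all $s$ and $d$. For $s>1$, the best established exponents known to us are $(d+1)/(d+2)$ and $(s+2d)/(2s+2d)$. Ours is strictly smaller than both.
\item It requires smoothness of $Q^*$ alone. The earlier bounds that exploit $s>1$ also assume that the transitions, or the Bellman operators, preserve smoothness.
\item It answers the question of \cite{Vakili} for Mat\'ern kernels of every order, as far as the growth in $n$ is concerned.
\item The algorithm is explicit. Evaluating the confidence interval at a point takes one table look-up and $O(D^2)$ operations.
\end{enumerate}
The degree of our polynomial in $H$ depends on $s$ and $d$, and we do not claim that it is optimal. We also do not treat arbitrary kernels.

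Section \ref{sec:review} reviews earlier work and Section \ref{sec:primer} explains the method informally. Notations are fixed in Section \ref{sec:not} and the algorithm is defined in Section \ref{sec:alg}. The main bounds appear in Section \ref{sec:res}. Sections \ref{sec:kernel}, \ref{sec:relax} and \ref{sec:margin} apply them to kernel classes, to general features and to the margin assumption. All proofs are in Section \ref{sec:proofs}, and the Appendix collects the facts we need about smoothness classes.

\section{Literature review}\label{sec:review}

\subsection{Smooth bandits and Lipschitz reinforcement learning}

For bandits, local linear models on a partition attain the exponent $(s+d)/(2s+d)$ over H\"older classes \cite{Liu}. Partitions were used for Mat\'ern classes in \cite{Janz}, and the lower bound for these classes is in \cite{Scarlett}. Smooth contextual bandits are treated in \cite{Hu}. Adaptation to an unknown $s$ is impossible in general \cite{Locatelli}, which is why we take $s$ as known.

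For $H>1$, Q-learning on a discretization has exponent $(d+1)/(d+2)$ when $Q^*$ is Lipschitz \cite{Song,Sinclair}; see also \cite{Dong} for state aggregation. These methods rely on the nonnegativity of their weights, whose role in approximate dynamic programming goes back to \cite{Gordon}.

\subsection{Higher smoothness and kernels}

Maran, Metelli, Papini and Restelli first used global polynomial features \cite{MaranSmooth}, obtaining sublinear regret when $s$ is large compared with $d$. They then used local polynomials to obtain the exponent $(s+2d)/(2s+2d)$, assuming that the Bellman optimality operators preserve smoothness \cite{MaranLocal}. This is the work closest to ours. Optimal sample sizes for smooth transitions are known when a simulator can be queried at any point \cite{MaranConv}, in which case no exploration is needed.

The kernel bounds of \cite{Yang} involve a covering number of the class of value estimates, and they need not be sublinear for Mat\'ern kernels. The paper \cite{VO} used a partition and announced the bandit exponent for these kernels. The question was nevertheless posed as open in the following year by one of its authors \cite{Vakili}.

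\subsection{Tools taken from earlier work}

Beyond the local projections of \cite{Monnier}, we borrow several devices. The aim of a factor $1+1/H$ per step, and the use of successive batches, come from tabular Q-learning \cite{Jin,ZZJ}. Upper and lower value bounds are used in \cite{Dann}, and clipped errors in \cite{Simchowitz}. Weighting observations by their inverse uncertainty is due, for corrupted bandits, to \cite{He}, and is related to Lewis weights \cite{CohenPeng}. Determinant doubling is from \cite{APS}, and keeping only uncertain observations appears in \cite{ZHFG}. Our correction resembles bias-corrected matching \cite{Abadie}. What we add is matching by direction in the geometry of the local Gram matrix, with the resulting stability inequality, Proposition \ref{prop:stab}.

\section{A primer on corrected local projections}\label{sec:primer}

Take $N\approx2^{jd}$ cells of side $2^{-j}$. On each cell, $Q_h^*$ is within $b\approx2^{-js}$ of a polynomial. If we could observe $R_{k,h}+V_{h+1}^*(x_{k,h+1})$, local projections would give regret about $\sqrt{Nn}+nb$, which is the desired order for the best $j$. But we only know an interval that contains $V_{h+1}^*(x_{k,h+1})$.

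One remedy is to control the noise uniformly over all possible estimates of $V_{h+1}^*$. This replaces $\sqrt{Nn}$ by $N\sqrt n$ and leads to the exponent $(s+2d)/(2s+2d)$. Another is to regard the length of the interval as an error in the response. A projection can multiply such errors by a factor larger than one, and that factor is then paid $H$ times over.

We follow the second route and modify the projection. After whitening the features by the Gram matrix of the cell, we group the observations according to their direction, up to a precision $\eps$. The feature vector of a new point is then a positive multiple of the sum over a recent batch of its group, plus a remainder of relative length $\eps$. The first part is estimated by summing the responses of the batch. Each batch serves only the next one, so its errors are passed on with factor at most one. The projection is applied to the remainder only, where its amplification is multiplied by $\eps$.

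We need $\eps$ of order $1/(H\log n)$. The number of groups is then polynomial in $H\log n$, because the fit is local and $D$ is fixed.

\section{Notations}\label{sec:not}

\subsection{Preliminary notations}

We write $\|\cdot\|$ for the Euclidean norm, $\|u\|_\Lambda^2=u^t\Lambda u$, $t_+=\max(t,0)$ and $\ell=\log(3nH)$. Constants, including those hidden in $\lesssim$ and $\approx$, depend only on $s$ and $d$, and on $\#\A$ under \Hp{S2}, unless stated otherwise.

\subsection{Polynomial features}

Let $r=\lfloor s\rfloor+1$ and $j\ge0$. Under \Hp{S1} the cells are the dyadic cubes of side $2^{-j}$ in $\Z$. Under \Hp{S2} they are the products of such a cube of $\X$ with a single action. Let $u\in[0,1]^d$ be the rescaled position of $z$ in its cube, and set
\[
\phi(z)=D^{-1/2}(u^\gamma)_{|\gamma|<r},\qquad D=\binom{r-1+d}{d}.
\]
Thus we use the multi-resolution analysis of piecewise polynomials, in place of the Daubechies spaces of \cite{Monnier}.

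\begin{proposition}\label{prop:local}
Assume \Hp{S1} or \Hp{S2}, and \Hp{H_s}. There is a constant $C_0\ge1$ such that, whenever $b:=C_0M2^{-js}\le H$, property \Hp{L} holds for these cells and features with $N\lesssim2^{jd}$ and $B\lesssim H$. The set $\A_0$ is $\A$ under \Hp{S2}, and a grid of $O((2^jH/b)^{d_A})$ points under \Hp{S1}.
\end{proposition}

\subsection{Masses, directions and classes}

Put
\[
E=1+2D\log_2(1+n),\qquad\eps=\frac1{3EH}.
\]
Given a positive definite matrix $\Lambda$, the \textbf{mass} and the \textbf{direction} of $z$ are
\[
\rho(z)=\|\phi(z)\|_{\Lambda^{-1}},\qquad v(z)=\frac{\Lambda^{-1/2}\phi(z)}{\rho(z)}.
\]
Tile $\R^D$ by the half-open cubes of the grid of mesh $\eps/\sqrt D$. They have diameter $\eps$. The \textbf{class} of $z$ is the cube containing the unit vector $v(z)$. Let $P$ be an upper bound, valid for all $\Lambda$, on the number of classes that the points of one cell can have.

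\begin{proposition}\label{prop:classes}
One can always take $P=C_D\,\eps^{1-D}$, with $C_D$ depending only on $D$. For the polynomial features one can take $P\approx\eps^{-d}$.
\end{proposition}

For a confidence level $\delta\in(0,1]$, we finally define
\begin{equation}\label{eq:param}
\mu=\frac\eps P,\qquad K=\frac{2E}\mu,\qquad \beta^2=\frac{DH^2}2\log\frac{2(D+1)Hn^2}{\delta},\qquad\Xi=\frac{\beta^2K}b+KH+B,
\end{equation}
and the thresholds
\begin{equation}\label{eq:tau}
\tau_{H+1}=0,\qquad\tau_h=\Big(1+\frac1H\Big)\tau_{h+1}+6b .
\end{equation}

\section{Construction of the algorithm}\label{sec:alg}

\subsection{The local memories}

The algorithm keeps one memory, initially empty, for each step $h$ and each cell $\Cc$. A memory is a sequence of \textbf{records} $(z_i,y_i,g_i)$, made of a point $z_i\in\Cc$, a response $y_i$ and a tolerance $g_i\ge0$. It also has a current matrix $\Lambda$, initially the identity.

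When a record is stored, its mass $\rho_i$, its direction $v_i$ and its class are computed from the current matrix. They are never changed afterwards. We write $\phi_i=\phi(z_i)$ and, for a set $I$ of records,
\[
\rho(I)=\sum_{i\in I}\rho_i,\qquad\sigma(I)=\sum_{i\in I}(g_i+b)+\beta\sqrt{\#I}.
\]

The records are cut, in order of arrival, into \textbf{epochs}. An epoch is closed as soon as its mass reaches or exceeds $1$. With sums running over the records of the closed epochs, and over these epochs, we set
\begin{equation}\label{eq:proj}
\Lambda=\mathrm{Id}+\sum_i\frac{\phi_i\phi_i^t}{\rho_i},\qquad
\hat\theta=\Lambda^{-1}\sum_i\frac{\phi_iy_i}{\rho_i},\qquad
\Gamma=B+\sum_I\sigma(I).
\end{equation}
So $\hat\theta$ is a weighted and regularized projection on the cell, and it is constant during an epoch.

Within an epoch, the records of each class are cut, in order of arrival, into \textbf{batches}. A batch is closed as soon as its mass reaches or exceeds $\mu$. A new epoch starts with no batches.

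\subsection{The confidence intervals}

Fix $h$ and $z$, and use the memory of step $h$ for the cell of $z$. If the class of $z$ has a closed batch in the current epoch, let $J$ be the most recent one and put
\begin{equation}\label{eq:case1}
\hat Q(z)=\ip{\hat\theta}{\phi(z)}+\frac{\rho(z)}{\rho(J)}\sum_{i\in J}\big(y_i-\ip{\hat\theta}{\phi_i}\big),\qquad
W(z)=b+\rho(z)\Big(\frac{\sigma(J)}{\rho(J)}+\eps\Gamma\Big).
\end{equation}
Otherwise put
\begin{equation}\label{eq:case2}
\hat Q(z)=\ip{\hat\theta}{\phi(z)},\qquad W(z)=b+\rho(z)\Gamma.
\end{equation}
Let $L_h(z)$ and $U_h(z)$ be the nearest points of $[0,H]$ to $\hat Q(z)-W(z)$ and $\hat Q(z)+W(z)$. The half-length of $[L_h(z),U_h(z)]$ is at most $\min(W(z),H)$. Only running sums over epochs and batches have to be stored.

\subsection{The policy}

The memories do not change during an episode. At step $h$ of episode $k$, the learner plays
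\[
a_{k,h}\in\arg\max_{a\in\A_0}U_h(x_{k,h},a),
\]
breaking ties in a fixed order. Let $c_{k,h}$ and $w_{k,h}$ be the midpoint and the half-length of the interval at $z_{k,h}$, and let $c_{k,H+1}=w_{k,H+1}=0$. After the episode, for each $h$ such that $w_{k,h}>\tau_h$, the record
\begin{equation}\label{eq:record}
\big(z_{k,h},\ R_{k,h}+c_{k,h+1},\ w_{k,h+1}+b\big)
\end{equation}
is added to the memory of step $h$ for the cell of $z_{k,h}$. The other observations are discarded.

\section{The results}\label{sec:res}

The first result bounds the part of the gaps that exceeds the approximation error.

\begin{theorem}\label{th:main}
Assume \Hp{L} with $b>0$. With probability at least $1-\delta$, we have $L_h\le Q_h^*\le U_h$ on $\Z$ for all steps and all episodes, and
\[
\sum_{k=1}^n\sum_{h=1}^H(\Delta_{k,h}-22Hb)_+\le4H^2N\,\Xi .
\]
\end{theorem}

In all the corollaries we take $\delta=1/n$. If the prescribed $b$ exceeds $H$, the learner may play arbitrarily.

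\begin{corollary}\label{co:main}
Assume \Hp{S1} or \Hp{S2}, and \Hp{H_s}. Run the algorithm with the data of Proposition \ref{prop:local} at the smallest level $j\ge0$ such that $2^{j(2s+d)}\ge nM^2(H\ell)^{-(d+3)}$. Then
\[
\Reg\lesssim H^2\,M^{\frac d{2s+d}}\,(H\ell)^{\frac{(d+3)s}{2s+d}}\;n^{\frac{s+d}{2s+d}}.
\]
\end{corollary}

The matching lower bound is the usual one for bandits. We include a proof so that it applies to exactly our classes.

\begin{theorem}\label{th:lower}
Assume \Hp{S1} or \Hp{S2}. For every $H\ge1$, $M\ge1$ and every algorithm, there is a problem satisfying \Hp{H_s} on which $\Reg\gtrsim n^{(s+d)/(2s+d)}$. Its transitions can be taken independent of the state and the action.
\end{theorem}

Hence the algorithm is nearly minimax optimal whenever $M$ is fixed or polynomial in $H$.

\section{Smooth and kernel-based transitions}\label{sec:kernel}

We work under \Hp{S1}. Write $\bar R_h(z)$ for the mean reward and $P_hV(z)$ for the mean of $V$ at the next state. Suppose that $\bar R_h\in\Lip^s(M_0)$ and $P_hV\in\Lip^s(M_0\|V\|_\infty)$ for all bounded measurable $V$, where $M_0\ge1$. Since $Q_h^*=\bar R_h+P_hV_{h+1}^*$, assumption \Hp{H_s} holds with $M=M_0H$.

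More generally, $Q_h^*$ is obtained from the zero function by applying Bellman optimality operators. So \Hp{H_s} holds for some $M$ as soon as these operators preserve smoothness, as they do in \cite{MaranLocal}. The examples of Theorem \ref{th:lower} have smooth rewards and constant transitions. The minimax exponent of both families is therefore $(s+d)/(2s+d)$.

We turn to the model of \cite{Vakili}. Let $\mathcal H_s$ be the reproducing kernel Hilbert space on $\Z$ of a Mat\'ern kernel of order $s$.
\begin{description}
\item[\Hp{K}] The transitions have densities $p_h(x'\mid z)$ on $\X$. For a known $M_0$ and all $h$ and $x'$, we have $\|\bar R_h\|_{\mathcal H_s}\le M_0$ and $\|p_h(x'\mid\cdot)\|_{\mathcal H_s}\le M_0$.
\end{description}

\begin{corollary}\label{co:kernel}
Under \Hp{S1} and \Hp{K}, for every $s>0$, the algorithm satisfies
\[
\Reg\lesssim H^{2+\frac d{2s+d}}\,(H\ell)^{\frac{(d+3)s}{2s+d}}\;n^{\frac{s+d}{2s+d}},
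\]
with a constant that also depends on $M_0$ and the kernel. The same holds if \Hp{K} is replaced by the weaker condition $\max_h\|Q_h^*\|_{\mathcal H_s}\le M_0H$.
\end{corollary}

\begin{remark}
This is the exponent of the Mat\'ern bandit lower bound \cite{Scarlett}, which corresponds to $d_X=0$. In that sense it cannot be improved as a function of $s$ and $d$. Over Mat\'ern balls, unlike the balls $\Lip^s(M)$, we do not claim optimality for each separate value of $(d_X,d_A)$.
\end{remark}

\section{Relaxation of assumption \Hp{H_s}}\label{sec:relax}

Theorem \ref{th:main} does not require the features to be polynomials.

\begin{corollary}\label{co:linear}
Assume that \Hp{L} holds with error $b_0\ge0$. Run the algorithm with $b=b_0+\sqrt{N(H\ell)^{D+2}/n}$ and $P=C_D\eps^{1-D}$. Then, with a constant depending only on $D$,
\[
\Reg\lesssim H^2\Big((H\ell)^{1+D/2}\sqrt{Nn}+nb_0+NB\Big).
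\]
\end{corollary}

The case $N=1$, $b_0=0$, with $\A$ finite of any size, is the model in which $Q^*$ is linear in $D$ known features. For fixed $D$, it can thus be learned with regret $\sqrt n$ times a polynomial in $H$ and $\log n$, without a simulator. No bound can be polynomial in both $D$ and $H$, because of the exponential lower bounds of \cite{Weisz,WWK}.

\section{Fast rates under a margin assumption}\label{sec:margin}

We now work under \Hp{S2} and use the following analogue of the margin assumption of classification \cite{AT,Monnier}.
\begin{description}
\item[\Hp{MA}] The initial states are drawn independently from a fixed law. There are $\vartheta\ge0$ and $C_*\ge1$ such that, under every Markov policy and at every step $h$,
\[
\Pb\big(0<V_h^*(x_h)-Q_h^*(x_h,a_h)\le t\big)\le C_*t^\vartheta,\qquad t>0.
\]
\end{description}

\begin{corollary}\label{co:margin}
Assume \Hp{S2}, \Hp{H_s} and \Hp{MA}, and run the algorithm at a level $j\geq0$ with $2^j\approx n^{1/((2+\vartheta)s+d)}$. Then
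\[
\Reg\lesssim\Big(H^{2+\vartheta}M^{1+\vartheta}+H^2(H\ell)^{d+3}\Big)\,n^{\frac{s+d}{(2+\vartheta)s+d}}.
\]
Conversely, every algorithm has $\Reg\gtrsim n^{(s+d)/((2+\vartheta)s+d)}$ on some problem of this class. The constants also depend on $\vartheta$ and $C_*$.
\end{corollary}

We impose no lower bound on the density of the states. For $H=1$, smaller exponents are possible when such a bound holds and the optimal decision regions are regular \cite{Hu}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of the upper-bound results}

\subsubsection{Proof of the corollaries}

We always have $\sum_{k,h}\Delta_{k,h}\le nH^2$, and $\Xi\ge1$. So \eqref{eq:regret} and Theorem \ref{th:main} with $\delta=1/n$ give
\begin{equation}\label{eq:basic}
\Reg\le22nH^2b+5H^2N\Xi .
\end{equation}
By \eqref{eq:param}, $K=6E^2HP$, $E\lesssim\ell$ and $\beta^2\lesssim H^2\ell$. If $b\le H$, then also $KH\le2\beta^2K/b$. Hence
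\begin{equation}\label{eq:xi}
\Xi\lesssim(H\ell)^3P/b+B\qquad\text{when }b\le H.
\end{equation}
When $b>H$, we use the trivial bound $\Reg\le nH\le nb$ instead.

\medskip
\noindent\textit{Corollary \ref{co:main}.} Put $T=(H\ell)^{d+3}$. By Propositions \ref{prop:local} and \ref{prop:classes}, $N\Xi\lesssim T2^{jd}/b$ when $b\le H$. In all cases,
\[
\Reg\lesssim H^2\big(nM2^{-js}+TM^{-1}2^{j(s+d)}\big).
\]
If $nM^2\ge T$, then $2^{j(2s+d)}\approx nM^2/T$. Both terms are then of order $H^2nM(T/(nM^2))^{s/(2s+d)}$, which is the announced bound. If $nM^2<T$, that bound is at least $nH$ and there is nothing to prove.

\medskip
\noindent\textit{Corollary \ref{co:kernel}.} Under \Hp{K}, the function $Q_h^*=\bar R_h+\int V_{h+1}^*(x')p_h(x'\mid\cdot)\,dx'$ has norm at most $M_0+(H-1)M_0$ in $\mathcal H_s$. By the Appendix, \Hp{H_s} holds with $M\approx H$. Apply Corollary \ref{co:main}.

\medskip
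\noindent\textit{Corollary \ref{co:linear}.} Now $(H\ell)^3P\lesssim(H\ell)^{D+2}$. Insert \eqref{eq:xi} and the chosen $b$ into \eqref{eq:basic}.

\medskip
\noindent\textit{Corollary \ref{co:margin}, upper bound.} With $\tau=22Hb$, every gap satisfies
\[
\Delta\le2\tau\,\mathbf 1_{\{0<\Delta\le2\tau\}}+2(\Delta-\tau)_+.
\]
Given the earlier episodes, episode $k$ is played with a fixed Markov policy, so \Hp{MA} applies to the first term. Theorem \ref{th:main} applies to the second. For $b\le H$ this gives
\[
\Reg\le C_*nH(44Hb)^{1+\vartheta}+10H^2N\Xi\lesssim nH^{2+\vartheta}M^{1+\vartheta}2^{-js(1+\vartheta)}+H^2T2^{j(s+d)}.
\]
The last bound is trivial if $b>H$. The choice of $j$ concludes the proof.\qed

\subsubsection{Proof of Theorem \ref{th:main}}

Define
\[
\xi_{k,h}=R_{k,h}+V_{h+1}^*(x_{k,h+1})-Q_h^*(z_{k,h}),
\]
and write $\xi_i$ for this variable when $(k,h)$ produces the record $i$. We work on the event $\Omega$ of Lemma \ref{lem:noise} below. Call a record of step $h$ \textbf{valid} if
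\begin{equation}\label{eq:valid}
|y_i-Q_h^*(z_i)-\xi_i|\le g_i.
\end{equation}

We show by induction on $k$ that all records are valid. Suppose that this holds for the records stored before episode $k$. By Proposition \ref{prop:cover}, $L_h\le Q_h^*\le U_h$ during that episode, for every $h$. By \Hp{L} and the choice of the action,
\begin{equation}\label{eq:sandwich}
L_h(z_{k,h})\le Q_h^*(z_{k,h})\le V_h^*(x_{k,h})\le\max_{a\in\A_0}U_h(x_{k,h},a)+b=U_h(z_{k,h})+b.
\end{equation}
Thus $|c_{k,h}-V_h^*(x_{k,h})|\le w_{k,h}+b$, and this is also true for $h=H+1$. For the record \eqref{eq:record}, the left side of \eqref{eq:valid} equals $|c_{k,h+1}-V_{h+1}^*(x_{k,h+1})|$. So the new records are valid, and the induction is complete. From \eqref{eq:sandwich} we also get
\begin{equation}\label{eq:gap}
\Delta_{k,h}\le2w_{k,h}+b.
\end{equation}

Fix $h$ and let $\mathcal K_h=\{k:w_{k,h}>\tau_h\}$ be the set of episodes that produce a record at step $h$. For these records, $g_i+b=w_{k,h+1}+2b$. Summing Proposition \ref{prop:stab} over the $N$ cells, and using $1+1/H\le2$, yields
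\[
\sum_{k\in\mathcal K_h}w_{k,h}\le\Big(1+\frac1H\Big)\sum_{k\in\mathcal K_h}w_{k,h+1}+6b\,\#\mathcal K_h+N\Xi .
\]
Put $S_h=\sum_{k=1}^n(w_{k,h}-\tau_h)_+$. Subtracting $\tau_h\#\mathcal K_h$ and using \eqref{eq:tau}, we find
\[
S_h\le\Big(1+\frac1H\Big)\sum_{k\in\mathcal K_h}(w_{k,h+1}-\tau_{h+1})+N\Xi\le\Big(1+\frac1H\Big)S_{h+1}+N\Xi .
\]
Now $S_{H+1}=0$ and $\sum_{i=0}^{H-1}(1+1/H)^i\le(e-1)H$. Therefore $S_h\le2HN\Xi$ and $\tau_h\le6(e-1)Hb$. In particular $2\tau_h+b\le22Hb$, so \eqref{eq:gap} gives
\[
(\Delta_{k,h}-22Hb)_+\le2(w_{k,h}-\tau_h)_+.
\]
It remains to sum over $k$ and $h$.\qed

\subsubsection{Auxiliary propositions and lemmas}

\begin{proposition}[Stability]\label{prop:stab}
Consider a memory with $n_0\le n$ records. Let $w_i$ be the half-length of the interval at $z_i$ computed from the records that precede $i$. Whatever the records are,
\[
\sum_iw_i\le\Big(1+\frac1H\Big)\sum_i(g_i+b)+2bn_0+\Xi .
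\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:epochs}, there are at most $E$ epochs, each of mass less than $2$. A closed batch has mass at least $\mu$, so at most $2E/\mu=K$ batches are ever closed. Put $G=\sum_i(g_i+b)$. The closed batches are disjoint, and so are the epochs. By the Cauchy--Schwarz inequality and $E\le K$,
\begin{equation}\label{eq:sums}
\sum_{J\text{ closed}}\sigma(J)\le G+\beta\sqrt{Kn_0},\qquad \Gamma\le\bar\Gamma:=B+G+\beta\sqrt{Kn_0}\quad\text{at all times}.
\end{equation}

For a record that closes a batch we use $w_i\le H$. These records contribute at most $KH$. For all other records we use $w_i\le W(z_i)$. In any one batch, closed or not, these other records have total mass less than $\mu$. The term $b$ in $W$ contributes at most $bn_0$, and we bound the remaining terms as follows.

If a batch is the first of its class in its epoch, its records use \eqref{eq:case2} and contribute at most $\mu\bar\Gamma$. There are at most $EP$ such batches, so their total is at most $EP\mu\bar\Gamma=E\eps\bar\Gamma$.

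Any other batch has an immediate predecessor $J$ in its class and epoch, and all its records use \eqref{eq:case1} with this $J$. The terms $\rho_i\sigma(J)/\rho(J)$ add up to at most $\mu\sigma(J)/\rho(J)\le\sigma(J)$. Each closed batch is the immediate predecessor of at most one batch. Finally, the terms $\rho_i\eps\Gamma$, summed over the whole memory, add up to at most $2E\eps\bar\Gamma$.

Since $3E\eps=1/H$, we conclude from \eqref{eq:sums} that
\begin{align*}
\sum_iw_i&\le KH+bn_0+G+\beta\sqrt{Kn_0}+\bar\Gamma/H\\
&\le\Big(1+\frac1H\Big)G+bn_0+2\beta\sqrt{Kn_0}+KH+B.
\end{align*}
The inequality $2\beta\sqrt{Kn_0}\le bn_0+\beta^2K/b$ finishes the proof.
\end{proof}

\begin{proposition}[Coverage]\label{prop:cover}
On $\Omega$, if all records of the memory of step $h$ and cell $\Cc$ are valid, then $L_h\le Q_h^*\le U_h$ on $\Cc$.
\end{proposition}

\begin{proof}
Take $\theta$ from \Hp{L} and put $e_i=y_i-\ip\theta{\phi_i}$. Validity gives $|e_i-\xi_i|\le g_i+b$. The $v_i$ are unit vectors, so on $\Omega$ every closed batch $J$ and every closed epoch $I$ satisfy
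\begin{equation}\label{eq:blocks}
\Big|\sum_{i\in J}e_i\Big|\le\sigma(J),\qquad\Big\|\sum_{i\in I}e_iv_i\Big\|\le\sigma(I).
\end{equation}
Let $\Lambda_I$ be the matrix in use during the epoch $I$. By \eqref{eq:proj},
\[
\Lambda(\hat\theta-\theta)=-\theta+\sum_I\sum_{i\in I}\frac{e_i\phi_i}{\rho_i}=-\theta+\sum_I\Lambda_I^{1/2}\sum_{i\in I}e_iv_i .
\]
We have $\Lambda\succeq\Lambda_I\succeq\mathrm{Id}$. Taking the norm $\|\cdot\|_{\Lambda^{-1}}$ and using \eqref{eq:blocks} therefore gives
\[
\|\hat\theta-\theta\|_\Lambda\le B+\sum_I\sigma(I)=\Gamma.
\]
In case \eqref{eq:case2}, it follows that $|\hat Q(z)-\ip\theta{\phi(z)}|\le\rho(z)\Gamma$.

In case \eqref{eq:case1}, put $\psi=\phi(z)-\frac{\rho(z)}{\rho(J)}\sum_{i\in J}\phi_i$. The batch $J$ belongs to the current epoch, so
\[
\Lambda^{-1/2}\psi=\rho(z)\sum_{i\in J}\frac{\rho_i}{\rho(J)}\big(v(z)-v_i\big).
\]
All these directions lie in one cube of diameter $\eps$. Hence $\|\psi\|_{\Lambda^{-1}}\le\eps\rho(z)$, and
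\[
|\hat Q(z)-\ip\theta{\phi(z)}|=\Big|\ip{\hat\theta-\theta}{\psi}+\frac{\rho(z)}{\rho(J)}\sum_{i\in J}e_i\Big|\le\rho(z)\Big(\eps\Gamma+\frac{\sigma(J)}{\rho(J)}\Big).
\]
In both cases $|\hat Q(z)-Q_h^*(z)|\le W(z)$. Since $Q_h^*(z)\in[0,H]$, moving the endpoints into $[0,H]$ preserves the inclusion.
\end{proof}

\begin{lemma}\label{lem:epochs}
A memory with at most $n$ records has at most $E$ epochs, and each has mass less than $2$.
\end{lemma}

\begin{proof}
Since $\Lambda\succeq\mathrm{Id}$ and $\|\phi\|\le1$, every record has mass at most $1$. This gives the second claim. Closing an epoch $I$ replaces $\Lambda$ by
\[
\Lambda'=\Lambda^{1/2}\Big(\mathrm{Id}+\sum_{i\in I}\rho_iv_iv_i^t\Big)\Lambda^{1/2}.
\]
For a positive semidefinite $X$ we have $\det(\mathrm{Id}+X)\ge1+\operatorname{tr}X$. Hence $\det\Lambda'\ge(1+\rho(I))\det\Lambda\ge2\det\Lambda$.

Let $\lambda$ and $\lambda'$ be the largest eigenvalues of $\Lambda$ and $\Lambda'$. As $\rho_i\ge\|\phi_i\|/\sqrt\lambda$, each matrix $\phi_i\phi_i^t/\rho_i$ has norm at most $\sqrt\lambda$. So $\lambda'\le\lambda+\#I\sqrt\lambda$, and $\sqrt{\lambda'}\le\sqrt\lambda+\#I$. The determinant thus never exceeds $(1+n)^{2D}$. At most $2D\log_2(1+n)=E-1$ epochs are closed.
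\end{proof}

\begin{lemma}\label{lem:noise}
There is an event $\Omega$ of probability at least $1-\delta$ on which, in all memories, every closed batch $J$ and every closed epoch $I$ satisfy
\[
\Big|\sum_{i\in J}\xi_i\Big|\le\beta\sqrt{\#J},\qquad\Big\|\sum_{i\in I}\xi_iv_i\Big\|\le\beta\sqrt{\#I}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal F_{k,h}$ be generated by all observations up to and including $z_{k,h}$. Given $\mathcal F_{k,h}$, the variable $\xi_{k,h}$ is centered and lies in an interval of length $H$. Whether $(k,h)$ will produce a record is $\mathcal F_{k,h}$-measurable. So are the cell, epoch, batch and direction of that record, since they depend only on $z_{k,h}$ and the earlier episodes.

Fix $h$, an episode $k_0$ and an integer $t\le n$. Let $\chi_k$ be the indicator that $(k,h)$ is among the first $t$ records of a batch whose first record is $(k_0,h)$. Alternatively, define this indicator with an epoch in place of a batch, and multiply it by a fixed coordinate of the direction. In these $D+1$ cases, $\chi_k$ is $\mathcal F_{k,h}$-measurable, $|\chi_k|\le1$ and $\sum_k\chi_k^2\le t$.

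By Hoeffding's lemma, for every real $\lambda$, the process
\[
\exp\Big(\lambda\sum_{k\le k'}\chi_k\xi_{k,h}-\frac{\lambda^2H^2}8\sum_{k\le k'}\chi_k^2\Big),\qquad k'\le n,
\]
is a supermartingale. Chernoff's bound then gives
\[
\Pb\Big(\Big|\sum_k\chi_k\xi_{k,h}\Big|>\beta\sqrt{t/D}\Big)\le2\exp\Big(-\frac{2\beta^2}{DH^2}\Big)=\frac\delta{(D+1)Hn^2}.
\]
A union bound over $h$, $k_0$, $t$ and the $D+1$ cases proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
By Whitney's inequality (see the Appendix), if $C_0$ is large enough, $Q_h^*$ is within $b/3$ of a polynomial $p$ of degree less than $r$ on each closed cell. Since $0\le Q_h^*\le H$ and $b\le H$, we have $|p|\le2H$ there. All norms on the polynomials of degree less than $r$ on $[0,1]^d$ are equivalent. So the coefficient vector of $p$ has norm $O(H)$, and $p$ has Lipschitz constant $O(2^jH)$ on the cell.

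Under \Hp{S1}, let $\A_0$ be a dyadic grid that refines the lattice, with mesh a small enough multiple of $2^{-j}b/H$. For every $(x,a)$ there is $a_0\in\A_0$ such that $(x,a_0)$ lies in the same closed cell and $|p(x,a)-p(x,a_0)|\le b/3$. Then $Q_h^*(x,a)\le Q_h^*(x,a_0)+b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:classes}]
Put $\gamma=\eps/\sqrt D$. The grid cubes that meet the unit sphere have volume $\gamma^D$ and lie in the shell $\{1-\eps\le\|v\|\le1+\eps\}$, which has volume $O(\eps)$. This proves the first claim.

For polynomial features, the coordinates $p_1,\dots,p_D$ of $\Lambda^{-1/2}\phi$ are, on one cell, polynomials of degree less than $r$ in $d$ variables. The class of a point is determined by the signs of the polynomials
\[
p_i\quad\text{and}\quad p_i^2-t^2\gamma^2(p_1^2+\dots+p_D^2),\qquad i\le D,\quad t=1,\dots,\lfloor1/\gamma\rfloor.
\]
There are $O(1/\eps)$ of them, of degree at most $2r$. By Warren's theorem \cite{Warren}, in the form given in \cite{Alon}, $q\ge d$ real polynomials of degree at most $q'$ in $d$ variables realize at most $(Cqq'/d)^d$ sign vectors in $\{-1,0,1\}^q$, with $C$ universal. So there are $O(\eps^{-d})$ classes, uniformly in $\Lambda$.
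\end{proof}

\subsection{Proof of the lower-bound results}

We prove Theorem \ref{th:lower}, for which we put $\vartheta=0$, together with the lower bound of Corollary \ref{co:margin}. The argument is that of \cite{Auer}, repeated over many states.

Let $j\ge1$, $\eta=c2^{-js}$ and $p=\eta^\vartheta$, where $c\le1/6$ is a small constant. Let $x_1,\dots,x_m$ be the centers of the dyadic cubes of side $2^{-j}$ in $\X$. The initial states are independent. Each equals $x_i$ with probability $p/m$, and the origin with probability $1-p$. Call an \textit{arm} a dyadic cube of side $2^{-j}$ in $\A$ under \Hp{S1}, and an action under \Hp{S2}. There are $q\ge2$ arms, and $mq\ge2^{jd}$.

Fix a smooth function with values in $[0,1]$, compactly supported in $(0,1)^d$ and equal to $1$ at the center. Let $\psi_{i,t}$ be its rescaled copy on the cell formed by the $i$th cube and the arm $t$, and let $\psi_{i,0}=0$. For $\omega\in\{0,\dots,q\}^m$, the first reward of an episode is Bernoulli with mean
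\[
f_\omega=\frac12+\eta\sum_{i=1}^m\psi_{i,\omega_i}.
\]
Later rewards are zero, and later states are uniform on $\X$. Thus $Q_1^*=f_\omega$ and $Q_h^*=0$ for $h\ge2$.

The bumps have disjoint supports. So the $r$th differences of $f_\omega$ with increment $u$ are at most $C\eta\min(1,2^j\|u\|)^r\le Cc\|u\|^s$, and \Hp{H_s} holds with $M=1$ when $c$ is small. Under \Hp{S2}, a nonzero gap equals $\eta$ and occurs with probability at most $\eta^\vartheta$, so \Hp{MA} holds too.

Draw $\omega$ uniformly from $\{1,\dots,q\}^m$. Condition on the initial states, of which $n_i$ equal $x_i$, and on the coordinates of $\omega$ other than $\omega_i$. Let $\E_t$ be the expectation when $\omega_i=t$. Let $N_t$ count the episodes that start at $x_i$ and whose first action is in arm $t$. The Kullback--Leibler divergence of the law with $\omega_i=0$ from the law with $\omega_i=t$ is at most $4\eta^2\E_0N_t$. By Pinsker's inequality, Jensen's inequality and $\sum_tN_t=n_i$,
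\[
\frac1q\sum_{t=1}^q\E_tN_t\le\frac{n_i}q+n_i\eta\sqrt{\frac{2n_i}q}.
\]
At $x_i$, any action outside the arm $\omega_i$ has gap $\eta$. With $\lambda=np/m$, we have $\E n_i=\lambda$ and $\E n_i^{3/2}\le\lambda\sqrt{1+\lambda}$. So the regret averaged over $\omega$ is at least
\[
\eta np\Big(\frac12-\eta\sqrt{\frac{2(1+\lambda)}q}\Big).
\]
Take the smallest $j\ge1$ with $n\eta^{2+\vartheta}\le2^{jd}/64$. Then $2\eta^2/q\le1/32$ and $2\eta^2\lambda/q\le1/32$, so the bracket is at least $1/4$. Since $2^j\lesssim n^{1/((2+\vartheta)s+d)}$, the regret is at least
\[
\frac{n\eta^{1+\vartheta}}4\gtrsim n^{\frac{s+d}{(2+\vartheta)s+d}}.
\]
\qed

\section*{Appendix}

\subsection*{Generalized Lipschitz balls}

Let $r=\lfloor s\rfloor+1$ and $\nabla_u^rf(z)=\sum_{i=0}^r(-1)^{r-i}\binom rif(z+iu)$. The ball $\Lip^s(M)$ consists of the restrictions to $[0,1]^d$ of the continuous functions $f$ on $\R^d$ with
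\[
\|f\|_\infty+\sup_{u\ne0}\|u\|^{-s}\|\nabla_u^rf\|_\infty\le M.
\]
We use the multivariate Whitney inequality \cite{Dekel}. On a cube of side $t$, a continuous $f$ is uniformly within $C(r,d)\sup_{\|u\|\le t\sqrt d}\|\nabla_u^rf\|_\infty$ of a polynomial of total degree less than $r$. For $f\in\Lip^s(M)$, this error is $O(Mt^s)$.

\subsection*{Mat\'ern spaces}

A Mat\'ern kernel of order $s$ on $\R^d$ is stationary, with spectral density proportional to $(\kappa^2+\|\omega\|^2)^{-s-d/2}$ for some $\kappa>0$. Every $f\in\mathcal H_s$ extends, with the same norm, to the space of this kernel on $\R^d$. The reproducing property and the Cauchy--Schwarz inequality give $\|f\|_\infty\lesssim\|f\|_{\mathcal H_s}$ and
\[
|\nabla_u^rf(z)|^2\lesssim\|f\|_{\mathcal H_s}^2\int_{\R^d}\frac{\min(2,\|u\|\,\|\omega\|)^{2r}}{\|\omega\|^{2s+d}}\,d\omega\lesssim\|f\|_{\mathcal H_s}^2\|u\|^{2s}.
\]
The integral converges because $0<s<r$. Hence $f\in\Lip^s(C\|f\|_{\mathcal H_s})$, with $C$ depending on the kernel. This includes integer values of $s$.

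\end{document}
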